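\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Motion, nucleation and relaxation of domain walls]{Motion, nucleation and relaxation of domain walls in thin nematic liquid crystal films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp interface limit of $\ve^2u_t=\ve^2\Delta u+\mu(x)u-u^3+\ve g(x)$ when $\mu$ changes sign, so that the two wells merge along a hypersurface. The result holds in every dimension, for all time, and for all bounded continuous initial data. The walls move by mean curvature with a drift that is singular at the border of the bistable region. Where the forcing is below an explicit threshold, they meet this border according to Young's law. Above the threshold, the border emits a wall at once. For the liquid crystal light valve we also determine the long time behavior on both sides of the critical forcing.
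\end{abstract}

\maketitle

\section{Introduction}

A nematic film driven past the Fr\'eedericksz transition can tilt in two opposite ways, and regions of opposite tilt are separated by domain walls. In a liquid crystal light valve \cite{Res} the transition may be reached only inside an illuminated spot. The walls can then move to the rim of the spot, disappear there, or be created there. On the time scale of this motion, the amplitude of the tilt solves
\begin{equation}\label{eq}
\ve^2u_t=\ve^2\Delta u+\mu(x)u-u^3+\ve g(x),\qquad x\in\R^n,\ t>0 .
\end{equation}
For the light valve \cite{CDKSV,CKS} one has $n=2$ and
\begin{equation}\label{lclv}
\mu=\mu_0+I_0e^{-|x|^2/w^2},\quad -I_0<\mu_0<0,\qquad g=-\tfrac a2\,\partial_{1}\mu,\quad a\ge0 .
\end{equation}
We allow any $n\geq2$ and assume only that
\begin{equation}\label{hyp}
\mu,g\in C^\infty(\R^n)\cap L^\infty(\R^n),\qquad \limsup_{|x|\to\infty}\mu<0<\sup\mu,\qquad \nabla\mu\ne0\ \text{ on }\{\mu=0\}.
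\end{equation}
The equation is bistable in $\Om=\{\mu>0\}$, and its wells $\pm\sqrt\mu$ merge on $\pO$. We denote by $u_\ve$ the bounded solution with a bounded continuous initial datum $u_0$.

Clerc, Kowalczyk and Smyrnelis \cite{CKS} asked where the zeros of the solutions lie when $\ve$ is small. Expecting the film to relax quickly, they studied the global minimizers of the energy whose gradient flow is \eqref{eq}. For \eqref{lclv} they found a straight wall across $\Om$ when $a>\sqrt2$, and a \emph{shadow wall} lying on $\pO$ when $0<a<\sqrt2$. Here we answer the question for the evolution itself, and we determine to what extent the expected relaxation takes place.

When the wells stay apart, the limit of the Allen--Cahn equation is well understood. We refer to \cite{ESS,BS} for results past singularities, to \cite{NMHS,AHM} for smooth fronts in heterogeneous media, and to \cite{GMS} for moving wells under an energy convergence hypothesis. Contact angles have been derived from boundary conditions imposed on the equation \cite{BDL,AM,HL,HM}. These results do not apply near $\pO$, where the surface tension $\frac{2\sqrt2}{3}\mu^{3/2}$ vanishes and a wall ends in a layer of width $\ve^{2/3}$ governed by the second Painlev\'e equation. To our knowledge, walls reaching this layer have been studied rigorously only in the stationary case \cite{CDKSV,CKS,Sou}. Minimizers of perimeters with such degenerate weights are studied in \cite{GPV}.

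Let $\nu$ be the unit normal pointing out of the positive phase, $H=\operatorname{div}\nu$, and $V$ the normal velocity. The limiting law and the parameter that governs the border are
\begin{equation}\label{law}
V=-H+\frac{3}{2\mu}\big(\sqrt2\,g-\nabla\mu\cdot\nu\big)\quad\text{in }\Om,
\qquad\qquad \kappa=\frac{\sqrt2\,g}{|\nabla\mu|}\quad\text{near }\pO .
\end{equation}
A smooth wall can reach $\pO$ with finite speed only if its contact angle $\vartheta$, measured in the positive phase, obeys Young's law $\cos\vartheta=\kappa$. Transversal contact is therefore impossible on
\[
\Gamma^\pm=\{x\in\pO:\ \pm\kappa(x)\ge1\}.
\]

To pass through singularities we use set theoretic subsolutions, in the spirit of \cite{Ilm,BS}. Write $z=(x,t)$, let $\nabla$ and $D^2$ act on $x$, let $\Pi_p$ be the orthogonal projection onto $p^\perp$, and set
\[
B^\pm(x,p)=\nabla\mu\cdot p\pm\sqrt2\,g|p|,\qquad
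G^\pm[\vp]=\mu\big(\vp_t-\tr(\Pi_{\nabla\vp}D^2\vp)\big)-\tfrac32B^\pm(x,\nabla\vp).
\]
Where $\nabla\vp=0$ we replace the trace by $n\|D^2\vp\|$, so that $G^\pm$ is lower semicontinuous in its arguments. A \emph{$\pm$flow} is a set $K=\overline{K'}\cup(\Gamma^\pm\times[0,\infty))$, generated by a relatively closed set $K'\subset\Om\times(0,\infty)$, such that
\begin{itemize}
\item[(F1)] $G^\pm[\vp](z)\le0$ whenever $\vp\in C^2$ and $\vp|_{K'}$ has a local minimum at $z\in K'$;
\item[(F2)] $K$ does not meet $\{x\in\pO:\pm\kappa(x)<-1\}\times(0,\infty)$.
\end{itemize}
Condition (F1) says that $K$ expands no faster than \eqref{law} allows for the phase of that sign. No contact angle is prescribed. We write $K(t)$ for the time slices.

Given $u_0$, let $M^\pm$ be the union of all $\pm$flows with $K(0)\subset\{\pm u_0\ge0\}\cup\Gamma^\pm$. The \emph{front} is $\Sigma=M^+\cap M^-$. For $\kappa>-1$, let $Y_\kappa$ be the solution of
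\begin{equation}\label{pain}
Y''+sY-Y^3+\kappa/\sqrt2=0\ \text{ in }\R,\qquad Y(s)\sim\sqrt s\ \text{ as }s\to+\infty .
\end{equation}
This is a rescaled Hastings--McLeod solution of the second Painlev\'e equation. It exists by \cite{CKV}, and its uniqueness is contained in Lemma \ref{liou}.

\begin{theorem}\label{t1}
Assume \eqref{hyp}, and let $u_0$ be bounded and continuous. Then $M^\pm$ is a $\pm$flow and $M^+\cup M^-=\bO\times[0,\infty)$. As $\ve\to0$:
\begin{itemize}
\item[(i)] $u_\ve\to\pm\sqrt{\mu^+}$ locally uniformly in $(\R^n\times(0,\infty))\setminus M^\mp$.
\item[(ii)] If $x_0\in\pO$, $t_0>0$, $(x_0,t_0)\notin M^\mp$ and $\ell=|\nabla\mu(x_0)|$, then in $C^2_{\rm loc}(\R^n)$
\[
(\ell\ve)^{-1/3}u_\ve(x_0+\ve^{2/3}\ell^{-1/3}\xi,t_0)\to\pm Y_{\pm\kappa(x_0)}\big(\xi\cdot\nabla\mu(x_0)/\ell\big).
\]
\item[(iii)] Let $(x_0,t_0)\notin\Sigma$, $t_0>0$, and assume that $g(x_0)\neq0$ if $x_0\notin\Om$. Then $(x_0,t_0)$ is a limit point of zeros of $u_\ve$ if and only if $x_0\in\pO$ and the sign of $g(x_0)$ is opposite to that of the adjacent phase.
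\end{itemize}
\end{theorem}

The points found in (iii) form the moving shadow wall. Our second result describes the front.

\begin{theorem}\label{t2}
Under the same assumptions the following hold.
\begin{itemize}
\item[(i)] \emph{(Young's law.)} If $\vp\in C^2$ and $\vp|_{M^\pm}$ has a local minimum at a point of $\pO\times(0,\infty)$, then $B^\pm(x,\nabla\vp)\ge0$ there.
\item[(ii)] \emph{(Nucleation.)} Let $x_0\in\pO$, $u_0(x_0)<0$ and $0<\gamma_1<3(\kappa(x_0)-1)<\gamma_2$. With $d=\dist(\cdot,\pO)$, we have $M^-\subset\{d^2\ge\gamma_1t\}$ and $M^+\subset\{d^2\le\gamma_2t\}$ near $(x_0,0)$.
\item[(iii)] \emph{(Classical solutions.)} Let $\phi\in C^\infty(\bO\times[0,T])$ have the sign of $u_0$ at $t=0$, with $\pm\phi>0$ on $\Gamma^\pm\times[0,T]$. Suppose that $\nabla\phi\neq0$ on $\{\phi=0\}$, and that the hypersurfaces $\{\phi(\cdot,t)=0\}$ are transversal to $\pO$ and move by \eqref{law}. Then $M^\pm=\{\pm\phi\ge0\}$ for $t\le T$.
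\item[(iv)] \emph{(Generic fronts are thin.)} For all but countably many $c\in\R$, the front of the data $(u_0+c,g+c)$ is Lebesgue null. If $\pm1$ are regular values of $\kappa|_{\pO}$, the same is true of $(u_0+c,g)$, among those $c$ for which $\pm(u_0+c)>0$ on $\Gamma^\pm$.
\end{itemize}
\end{theorem}

The threshold $|\kappa|=1$ for nucleation does not follow from \eqref{law}, because the Painlev\'e layer could in principle hold back a wall that \eqref{law} would push inward. Lemma \ref{liou} shows that it never does. For \eqref{lclv} we have $\kappa=ax_1/(\sqrt2|x|)$, so the threshold is first reached at $a=\sqrt2$. This value also separates two kinds of long time behavior.

\begin{theorem}\label{t3}
Assume \eqref{hyp} with $g=-\frac a2\partial_1\mu$. Suppose that $\Om$ is strictly convex and that $D^2\log\mu\le-\lambda_0I$ in $\Om$, where $\lambda_0>0$.
\begin{itemize}
\item[(i)] Let $0\le a<\sqrt2$, and let $v^+_\ve$ and $v^-_\ve$ be the largest and the smallest stationary solutions. For each $u_0$ there is $c_*\in\R$ with the following property. If $\pm(c-c_*)>0$, then the front of $u_0+c$ is empty after a finite time, and for every sufficiently small $\ve$ the solution with datum $u_0+c$ converges to $v^\pm_\ve$, uniformly in $\R^n$, as $t\to\infty$. For \eqref{lclv} and small $\ve$, the global minimizers are exactly $v_\ve^+$ and $v_\ve^-$.
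\item[(ii)] Let $a>\sqrt2$, and write $x=(x_1,x')$. There are $C,\omega>0$ and a function $F:\R^{n-1}\to\R$, with Lipschitz constant at most $\sqrt{a^2/2-1}$, such that for every $T>0$, as $\ve\to0$,
\[
u_\ve\to\pm\sqrt{\mu^+}\quad\text{uniformly on }\{t\ge T,\ \pm(x_1-F(x'))\ge Ce^{-\omega T}\},
\]
and uniformly with respect to $u_0$. If $\mu$ is even in $x_1$, one can take $F=0$.
\end{itemize}
\end{theorem}

The hypotheses hold for \eqref{lclv} with $\lambda_0=2/w^2$. Thus for $a<\sqrt2$ the light valve relaxes to a global minimizer from all but at most one member of each family $u_0+c$. For $a>\sqrt2$ every solution approaches the straight wall. In particular every stationary solution, minimizing or not, has this limit. We do not prove that the stationary solution is unique for fixed $\ve$ when $a>\sqrt2$. At $a=\sqrt2$ all the hyperplanes $\{x_1={\rm const}\}$ are stationary for \eqref{law}, and we leave the long time behavior open.

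Several tools are borrowed. The interior analysis follows Barles and Souganidis \cite{BS}. The choice of blow-up points is a variant of the doubling argument in \cite{PQS}. The first order quantities in Lemma \ref{liou} come from the B\"acklund transformations of the Painlev\'e equation \cite{FIKN}; for the role of the corresponding threshold in that ordinary differential equation, see \cite{CKV,DH}. The off-center balls in Lemma \ref{avoid} are related to the test functions for capillary boundary conditions in \cite{Bar,IS}. For $a=0$ and nondegenerate weights, Lemma \ref{balls} corresponds to a distance estimate in \cite{HW}.

\section{General results for solutions and flows}

The change $(u,g)\mapsto(-u,-g)$ exchanges the two signs, so we prove each statement for one of them. We begin with two standard bounds.

\begin{lemma}\label{bounds}
Let $Q=\overline{B_r(x_0)}\times[t_0-r^2,t_0]$ be the cylinder of radius $r$ and vertex $z_0$. There is $C=C(n)$ such that:
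\begin{itemize}
\item[(i)] A solution of \eqref{eq} in $Q$ satisfies $|u(z_0)|\le\sup_Q\sqrt{\mu^+}+(\ve\sup_Q|g|)^{1/3}+C\ve/r$.
\item[(ii)] Let $c,M>0$ and $h\geq0$. If $w\le M$ is continuous in $Q$ and $\ve^2(w_t-\Delta w)+cw\le h$ on $\{w>0\}$, then $w(z_0)\le h/c+2Me^{-r\sqrt c/(C\ve)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Subtract the first two terms of the bound from $u$. The result $w$ satisfies $\ve^2(w_t-\Delta w)+w^3\le0$ where it is positive. Compare it with the supersolution $C\ve\big(r/(r^2-|x-x_0|^2)+(t-t_0+r^2)^{-1/2}\big)$.

(ii) We may take $h=0$. In a cylinder of radius $\rho=\ve\sqrt{(4n+2)/c}$, comparison with $M\big(\frac12+(|x-x_0|^2+t_0-t)/\rho^2\big)$ halves the bound at the vertex. Iterate this $\lfloor r/\rho\rfloor$ times.
\end{proof}

Taking $r=\sqrt\ve$ we obtain, for each $\tau>0$ and uniformly in $u_0$,
\begin{equation}\label{TF}
|u_\ve|\le\sqrt{\mu^+}+o(1)\quad\text{uniformly in }\R^n\times[\tau,\infty).
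\end{equation}

The next lemma will be applied to blow-ups, so it allows varying coefficients and does not assume \eqref{hyp}. Let $\ve_j\to0$, let $\mu_j\to\mu$ and $g_j\to g$ in $C^\infty_{\rm loc}$, and let $u_j$ solve the corresponding equations in open sets that exhaust an open set $\mathcal O\subset\R^{n+1}$. Define the relatively closed sets
\[
A^\pm=\Big\{z\in\mathcal O\cap\{\mu>0\}:\ \limsup_{j\to\infty,\ z'\to z}\pm u_j(z')\ge0\Big\}.
\]

\begin{lemma}\label{int}
\begin{itemize}
\item[(i)] $u_j\to\mp\sqrt\mu$ locally uniformly in $(\mathcal O\cap\{\mu>0\})\setminus A^\pm$.
\item[(ii)] $A^\pm$ satisfies {\rm(F1)}.
\item[(iii)] If $u_j=u_{\ve_j}$ have the same datum $u_0$, $x_0\in\Om$ and $\pm u_0(x_0)<0$, then $(x_0,0)\notin\overline{A^\pm}$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $j$ and work over a compact subset of $\{\mu>0\}$. The functions $u^\pm=\pm\sqrt\mu+\ve g/(2\mu)$ solve \eqref{eq} up to $O(\ve^2)$. The difference $u-u^\pm$ therefore solves a linear equation with right side $O(\ve^2)$ and coefficient $u^2+uu^\pm+(u^\pm)^2-\mu$. By Lemma \ref{bounds}, at the vertex of any cylinder of radius $\ve^{3/4}$ in the domain of $u$,
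\begin{equation}\label{pure}
\begin{gathered}
u^--C\ve^2\le u\le u^++C\ve^2,\\
u\le u^-+C_\theta\ve^2\quad\text{if $u\le-\theta<0$ in the cylinder.}
\end{gathered}
\end{equation}
Indeed, in each case the coefficient has a positive lower bound where the difference to be estimated is positive. This proves (i).

\emph{A barrier.} Let $R=\overline{B_r(x_0)}\times[t_1,t_2]\subset\mathcal O\cap\{\mu>0\}$. Let $\psi$ be smooth, with $\nabla\psi\ne0$ and $G^+[\psi]>0$ on $R\cap\{\psi=0\}$. We claim that if $\psi>0$ at all points of $A^+$ on the parabolic boundary of $R$, then $\psi\ge0$ on $A^+\cap\operatorname{int}R$.

Set $\zeta=\alpha\psi e^{\beta\psi}$, where $\alpha>0$ and $\beta$ are smooth, and near $\{\psi=0\}$
\[
\alpha=\sqrt\mu/|\nabla\psi|,\qquad \beta=-\nabla\alpha\cdot\nabla\psi/(2\alpha|\nabla\psi|^2).
\]
Then $|\nabla\zeta|^2=\mu+O(\zeta^2)$. On $\{\psi=0\}$ it follows that $2D^2\zeta\nabla\zeta=\nabla\mu$, and hence
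\[
S:=\zeta_t-\Delta\zeta-\frac{\nabla\mu\cdot\nabla\zeta}{\mu}-\frac{3g}{\sqrt{2\mu}}=\frac{G^+[\zeta]}\mu=\frac{\alpha G^+[\psi]}\mu>0 .
\]
For a small $\delta>0$ independent of $j$, we thus have $S-3\delta/\sqrt{2\mu}\ge-C|\zeta|$ in $R$. Let $\eta(s)=\tanh(s/\sqrt2)$ and $U=\sqrt\mu\,\eta(\zeta/\ve)+\ve(g+\delta)/(2\mu)$. We use $\eta''=\eta^3-\eta$, $\frac12(3\eta^2-1)=1-\frac3{\sqrt2}\eta'$, and the boundedness of $s\eta'$ and $s^2\eta''$, to find
\begin{align*}
\ve^2(U_t-\Delta U)-\mu U+U^3-\ve g
&=\ve\sqrt\mu\,\eta'\Big(S-\frac{3\delta}{\sqrt{2\mu}}\Big)+\ve\delta+O(\ve^2)\\
&\ge\ve\delta-C\ve^2 .
\end{align*}
On the parabolic boundary $u\le U$ for small $\ve$. This follows from the second line of \eqref{pure} near $\{\psi\le0\}$, and from the first line elsewhere. Hence $u\le U$ in $R$, which proves the claim.

(ii) Suppose that $\vp|_{A^+}$ has the local minimum $0$ at $z_0$ and that $G^+[\vp](z_0)>0$. If $\nabla\vp(z_0)\ne0$, we may assume that $\vp$ is smooth and the minimum strict. Then $\psi=\vp-\tau$, for small $\tau>0$, contradicts the claim in a small $R$ centered at $z_0$.

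If $\nabla\vp(z_0)=0$, then $\vp_t>n\|D^2\vp\|$ at $z_0$. By Taylor's formula, $|x-x_0|^2\ge2n(t_0-t)$ on $A^+$ near $z_0$. For small $\tau$ the claim is contradicted by
\[
\psi=|x-x_0|^2+(2n-1)(t-t_0)-\tau/2,\qquad t_0-\tau\le t\le t_0+\tau/(4n),
\]
which has $G^+[\psi]=\mu+O(\sqrt\tau)$ on its zero set.

(iii) Choose $r,\theta>0$ so that, in $B_{3r}(x_0)$, $u_0\le-2\theta$ and the constant $-2\theta$ is a supersolution. The function $w=(u+2\theta)^+$, extended by zero to $t<0$, is bounded and satisfies $\ve^2(w_t-\Delta w)\le Cw$ where it is positive. Lemma \ref{bounds}(ii), applied to $we^{-(C+1)t/\ve^2}$, gives $w\le Ce^{(C+1)t/\ve^2-c/\ve}$ in $B_{2r}(x_0)$. So $u\le-\theta$ in this ball for $t\le2\ve^{3/2}$. By \eqref{pure}, the comparison with $U$ can be started at $t_1=2\ve^{3/2}$, with $\psi=|x-x_0|^2-r^2/4+\Lambda t$, $t_2=r^2/(8\Lambda)$ and $\Lambda$ large.
\end{proof}

We now turn to the border. Let $\bar x_j\in\pO$, $\bar x_j\to x_0$, $\lambda_j\to0$ and $\ell=|\nabla\mu(x_0)|$. Choose axes so that $\nabla\mu(x_0)=\ell e_n$, and write $s=\xi_n$. The functions
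\begin{equation}\label{scale}
(\ell\lambda_j)^{-1/2}u_j(\bar x_j+\lambda_j\xi,\ t_j+\lambda_j^2t)
\end{equation}
solve \eqref{eq} with the parameter $\ve_j(\ell\lambda_j^3)^{-1/2}$, and with coefficients that tend to $s$ and $\kappa(x_0)/\sqrt2$. On the \emph{Painlev\'e scale} $\lambda_j=\ve_j^{2/3}\ell^{-1/3}$ the parameter is $1$. By Lemma \ref{bounds}(i) and parabolic estimates, a subsequence then converges in $C^2_{\rm loc}$ to a solution of
\begin{equation}\label{ppain}
y_t=\Delta y+sy-y^3+\kappa/\sqrt2\quad\text{in }\R^n\times\R .
\end{equation}

\begin{lemma}\label{liou}
Let $y$ solve \eqref{ppain}, where $\kappa$ is a constant.
\begin{itemize}
\item[(i)] If $\kappa\ge1$, then $y>0$ and $y\ge\sqrt s$ on $\{s\ge0\}$.
\item[(ii)] If $\kappa>-1$ and $y\ge\frac34\sqrt s$ on some half space $\{s\geq L\}$, then $y=Y_\kappa(s)$. Moreover, $Y_\kappa>0$ if $\kappa>0$, and $w_t=\Delta w+(s-3Y_\kappa^2)w$ has no nonzero bounded solution in $\R^n\times\R$.
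\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{bounds}(i), $|y|\le W:=C_0(1+s^2)^{1/4}$ with $C_0=C_0(n,\kappa)$. We take $C_0$ so large that $W$ is a supersolution. Let $m(s)$ be the infimum of $y$ over all the other variables. The translates of $y$ in those variables are precompact in $C^2_{\rm loc}$. Hence $m$ is locally Lipschitz, and at each $s$ it is touched from above by a solution. So $m''\le m^3-sm-\kappa/\sqrt2$ in the viscosity sense, and therefore in distributions. Define
\[
P_m=m^2-s+\sqrt2\,m',\qquad \widetilde P_m=m^2-s-\sqrt2\,m',\qquad \psi=\exp\Big(-\frac1{\sqrt2}\int_0^sm\Big).
\]
Differentiation gives
\begin{equation}\label{back}
(P_m\psi^2)'\le-(1+\kappa)\psi^2,\qquad (\widetilde P_m\psi^{-2})'\ge(\kappa-1)\psi^{-2},\qquad 2\psi''=(s+\widetilde P_m)\psi .
\end{equation}

(i) Here $\widetilde P_m\psi^{-2}$ is nondecreasing. If it were nonpositive somewhere, we would have $\sqrt2\,m'\ge m^2+1$ on a half line, which is impossible because $\arctan m$ is bounded. Thus $2\psi''\ge s\psi+c\psi^3$ on $(0,\infty)$ for some $c>0$. If $\psi'(s_0)\ge0$ at some $s_0\ge0$, then $\psi$ blows up at a finite point. So $\psi'<0$, that is $m>0$, on $[0,\infty)$. Since $\psi$ is bounded and $2\psi''\ge s_0\psi$ on $(s_0,\infty)$, we get $\psi(s)\le\psi(s_0)e^{-\sqrt{s_0/2}\,(s-s_0)}$ there. Differentiating at $s_0$ yields $m(s_0)\ge\sqrt{s_0}$.

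(ii) Here $P_m\psi^2$ is strictly decreasing. If it were nonpositive somewhere, then $\sqrt2\,m'\le s-c\psi^{-2}\le s-e^s$ for large $s$. This contradicts $m\ge\frac34\sqrt s$, so $P_m>0$.

By the method of sub- and supersolutions, the equation in \eqref{pain} has a largest solution $Y\le W$, and $Y$ lies above every subsolution that is below $W$. In particular $Y$ lies above the supremum of $y$ over the other variables, so $m\le y\le Y$. If $\kappa>0$, then $0$ is a strict subsolution and $Y>0$. The argument above also gives $P_Y>0$.

Put $c(s)=Y^2+Ym+m^2-s$. For compactly supported Lipschitz $f$, integration by parts gives
\begin{equation}\label{fact}
\int (f')^2+cf^2=\int\Big(f'+\frac{Y+m}{\sqrt2}f\Big)^2+\frac12\int(P_Y+P_m)f^2 .
\end{equation}
Let $v\ge0$ be a locally Lipschitz function of polynomial growth with $v''\ge cv$. Since $c\ge1$ for large $|s|$, $v$ decays exponentially. For $f=\chi v$, with $\chi$ a cutoff, the left side of \eqref{fact} is at most $\int v^2(\chi')^2$. Letting $\chi\to1$ we obtain $v=0$.

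The choice $v=Y-m$ gives $m=y=Y$. Since $Y$ does not depend on $y$, it equals $Y_\kappa$. For the last assertion, take for $v$ the supremum of $|w|$ over the other variables.
\end{proof}

The next lemma connects the Painlev\'e scale with the macroscopic one.

\begin{lemma}\label{edge}
Assume \eqref{hyp}. Let $u_j$ solve \eqref{eq} with $\ve_j\to0$ in a fixed neighborhood of $z_0\in\pO\times\R$.
\begin{itemize}
\item[(i)] If $\kappa(x_0)>1$, then $z_0\notin\overline{A^-}$.
\item[(ii)] If $\kappa(x_0)>-1$ and $z_0\notin\overline{A^-}$, then for some $L$ and all large $j$ we have $u_j>\frac34\sqrt\mu$ on $\{\mu\ge L\ve_j^{2/3}\}$ in a fixed neighborhood of $z_0$. If $(\bar x_j,t_j)\to z_0$, the functions \eqref{scale} on the Painlev\'e scale converge to $Y_{\kappa(x_0)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a small closed ball centered at $z_0$, and let $S_j=\{z\in\mathcal N:\mu\ge0,\ u_j\le\frac34\sqrt\mu\}$. We pass to subsequences freely.

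(i) Otherwise there are $z_j'\in S_j$ with $z_j'\to z_0$. Put $\delta_j=\mu(x_j')^{1/2}+1/j$, and let $z_j$ minimize $\mu(x)+\delta_j|z-z_j'|$ on $S_j$. Then $z_j\to z_0$ and
\begin{equation}\label{pick}
\mu(x)\ge\mu(x_j)-\delta_j|z-z_j|\quad\text{on }S_j .
\end{equation}
Let $\bar x_j$ be the point of $\pO$ nearest to $x_j$, and let $d_j=|x_j-\bar x_j|$. If $d_j=O(\ve_j^{2/3})$, we obtain a solution of \eqref{ppain} with $y\le\frac34\sqrt s$ at a point of $\{s\ge0\}$. This contradicts Lemma \ref{liou}(i).

If $d_j/\ve_j^{2/3}\to\infty$, we use \eqref{scale} with $\lambda_j=d_j$. The new parameter tends to zero, so Lemma \ref{int} applies. Let $\widetilde A^-$ be the set $A^-$ of the rescaled sequence. By \eqref{pick}, $\widetilde A^-\subset\{s\ge1\}$, and by Lemma \ref{int}(i), $(e_n,0)\in\widetilde A^-$. But $G^-[s]=\frac32(\kappa(x_0)-1)>0$, which contradicts (F1).

(ii) We may assume that $\mathcal N$ misses $\overline{A^-}$ and that $\kappa>-1$ in $\mathcal N$. If the first assertion fails, there are $z_j'\in S_j$, in the ball of half the radius, with $\mu(x_j')/\ve_j^{2/3}\to\infty$. By Lemma \ref{int}(i), $\delta_j:=(\max_{S_j}\mu)^{1/2}\to0$. Let $z_j$ maximize $\mu(x)-\delta_j|z-z_j'|$ on $S_j$. Then $|z_j-z_j'|\le\delta_j$, $\mu(x_j)\ge\mu(x_j')$, and $\mu\le\mu(x_j)+\delta_j|z-z_j|$ on $S_j$. Rescaling by $d_j$ now gives $(e_n,0)\in\widetilde A^-\subset\{s\le1\}$. Since $G^-[-s]=\frac32(1+\kappa)>0$, this again contradicts (F1). The second assertion follows from the first and Lemma \ref{liou}(ii).
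\end{proof}

Lemmas \ref{int}(ii) and \ref{edge}(i) show that, for any sequence of solutions in $\R^n\times(0,\infty)$ with $\ve_j\to0$,
\begin{equation}\label{gen}
A^\pm\text{ generates a }\pm\text{flow}.
\end{equation}
The rest of this section concerns flows. We first show that the singular drift enforces the contact angle.

\begin{lemma}\label{young}
Let $K'\subset\Om\times(t_1,\infty)$ be relatively closed and satisfy {\rm(F1)} with the sign $+$. Let $\vp|_{\overline{K'}}$ have a local minimum at $z_0$, with $x_0\in\pO$. If $t_0=t_1$, assume that $\overline{K'}$ has no point of $\Om\times\{t_1\}$ near $z_0$. If $\nabla\vp(z_0)$ is not a positive multiple of $\nabla\mu(x_0)$, then $B^+(x_0,\nabla\vp(z_0))\ge0$.
\end{lemma}

\begin{proof}
Suppose not; in particular $\nabla\vp(z_0)\neq0$. Adding $|z-z_0|^4$ makes the minimum strict. We have $B^+(x,p)=|\nabla\mu||p|(\cos\angle(p,\nabla\mu)+\kappa)$, and the angle between $p_\lambda=\nabla\vp-\lambda\nabla\mu$ and $\nabla\mu$ is nondecreasing in $\lambda$. Hence, near $z_0$ and for all $\lambda\ge0$,
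\[
|p_\lambda|\ge c(1+\lambda),\qquad B^+(x,p_\lambda)\le-c(1+\lambda),\qquad |\Pi_{p_\lambda}\nabla\mu|\le C/(1+\lambda).
\]
The last bound follows from $\lambda\Pi_{p_\lambda}\nabla\mu=\Pi_{p_\lambda}\nabla\vp$. For $\sigma,\delta>0$ let
\[
\lambda(r)=\exp\big((\delta/r)^\sigma\big)-1,\qquad h(r)=\int_r^1\lambda .
\]
Then $h(0+)=\infty$ and $rh''=\sigma(1+\lambda)\log(1+\lambda)\le\sigma(1+\lambda)^2$. Also $h\to0$ pointwise on $(0,1]$ as $\delta\to0$. Therefore $\vp+h(\mu)$ has local minimum points on $K'$ that tend to $z_0$ as $\delta\to0$. At these points, with $\lambda=\lambda(\mu)$,
\[
0\ge G^+[\vp+h(\mu)]\ge(c-C\mu)(1+\lambda)-\mu h''(\mu)|\Pi_{p_\lambda}\nabla\mu|^2\ge c/2-C\sigma .
\]
This is false if $\sigma$ is small.
\end{proof}

\begin{lemma}\label{speed}
Let $x_0\in\bO\setminus\Gamma^+$ and $r>0$. There is $\tau>0$ such that the following holds for every $+$flow $K$ and every $t_1\ge0$. If $K(t_1)\cap\Om\cap B_r(x_0)=\emptyset$, then the closure of $K'\cap\{t>t_1\}$ misses $B_\tau(x_0)\times[t_1,t_1+\tau)$.
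\end{lemma}

\begin{proof}
If $x_0\in\Om$, we may assume $\overline{B_r(x_0)}\subset\Om$, and we put $\phi=|x-x_0|^2$. Otherwise put $\phi=L|x-x_0|^2-\mu$, with $L$ so large that $\phi>0$ on $\partial B_r(x_0)$. For small $\delta>0$, the set $E=\bO\cap\overline{B_r(x_0)}\cap\{\phi\le\delta\}$ lies in $B_r(x_0)$. On $E\cap\pO$ the gradient $\nabla\phi$ is close to $-\nabla\mu(x_0)$, so $B^+(x,\nabla\phi)<0$ there because $\kappa(x_0)<1$.

For large $\Lambda$, the function $\vp=\phi+\Lambda(t-t_1)$ therefore has $G^+[\vp]>0$ over $E$. Its minimum on the closure of $K'\cap\{t>t_1\}$, over $\overline{B_r(x_0)}$, cannot be less than $\delta$. Indeed, a minimum point in $\Om$ would have $t>t_1$ and violate (F1), and one on $\pO$ would violate Lemma \ref{young}. Since $\vp(x_0,t_1)=0$, the assertion follows.
\end{proof}

We record two consequences for a $\pm$flow $K$ and a point $z_0\in K$ with $t_0>0$:
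\begin{itemize}
\item[(P1)] If $\vp|_{K\cap\{t\le t_0\}}$ has a local minimum at $z_0$, then $G^\pm[\vp](z_0)\le0$, even if $x_0\in\pO$.
\item[(P2)] $\dist(x_0,K(t))\to0$ as $t\uparrow t_0$.
\end{itemize}
Property (P2) is trivial on $\Gamma^\pm$ and follows from Lemma \ref{speed} elsewhere. For (P1) with the sign $+$, consider first a local minimum on all of $K$, with $x_0\in\pO$. We need $B^+\geq0$. This is automatic if $x_0\in\Gamma^+$. It is also automatic if $\nabla\vp$ is a positive multiple of $\nabla\mu$, because $\kappa(x_0)\ge-1$ by (F2). Lemma \ref{young} covers the remaining case. For a minimum on $K\cap\{t\le t_0\}$, minimize $\vp+|z-z_0|^4+j(t-t_0)_+^3$ on $K$ near $z_0$ and let $j\to\infty$. The last term only increases $G^+$.

Together, (P2) and the closedness of $K$ justify arguments by a \emph{first touching time}. If a continuous function is positive on $K(t_1)$ but not at all later times, then there is a first time at which its minimum on $K(t)$ is nonpositive, and that minimum is zero. The same holds for functions on the product of the slices of two flows.

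\begin{lemma}\label{root}
Let $K$ be a $+$flow, $x_0\in\pO$ and $d=\dist(\cdot,\pO)$.
\begin{itemize}
\item[(i)] If $0<\gamma<-3(\kappa(x_0)+1)$, there is $\tau>0$, independent of $K$, such that $d(x)^2\ge\gamma\min(t,\tau)$ for all $(x,t)\in K$ with $|x-x_0|<\tau$.
\item[(ii)] If $\gamma>3(\kappa(x_0)-1)\geq0$ and $x_0\notin\overline{K(0)\cap\Om}$, then $d^2\le\gamma t$ on $K$ near $(x_0,0)$.
\item[(iii)] If $\kappa(x_0)=-1$ and $x_0$ is not a critical point of $\kappa|_{\pO}$, then $x_0\notin K(t)$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell=|\nabla\mu(x_0)|$. In (i) and (ii) we choose a small $r$ and then $\tau<r$, and $o(1)$ refers to $r\to0$.

(i) Take $\gamma\tau<r^4$, and suppose that $(\bar x,\bar t)\in K$ violates the assertion. Put $t_1=\bar t-\min(\bar t,\tau)$ and $h=\sqrt{\gamma(t-t_1)}$. The function $\vp=d-h+|x-\bar x|^2$ has a negative minimum on $K\cap(\overline{B_r(\bar x)}\times[t_1,\bar t])$. It is not attained on the parabolic boundary. At the minimum point $d<h$, so
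\[
G^+[\vp]\ge\tfrac\ell2\big(-\gamma-3(\kappa(x_0)+1)\big)-o(1)>0,
\]
which contradicts (P1).

(ii) Since $K$ is closed, we can choose $\tau$ so that $d<r^2$ on $K\cap(\overline{B_{2r}(x_0)}\times[0,\tau])$. Suppose that $(\bar x,\bar t)\in K$, $|\bar x-x_0|<r$, $\bar t\le\tau$ and $d(\bar x)^2>\gamma\bar t$. We argue as in (i) with $t_1=0$ and $\vp=\sqrt{\gamma t}-d+|x-\bar x|^2$. At the minimum point $d>\sqrt{\gamma t}$, so $G^+[\vp]\ge\frac\ell2(\gamma-3(\kappa(x_0)-1))-o(1)>0$.

(iii) Suppose that $z_0=(x_0,t_0)\in K$ with $t_0>0$. Fix a small closed ball $\mathcal N$ about $z_0$, and fix $L$ so that $\kappa+1+L|z-z_0|^2>0$ on $\partial\mathcal N$. For small $\sigma>0$ let
\[
\vp=\mu+\sigma(\kappa+1+L|z-z_0|^2).
\]
Its minimum on $K\cap\mathcal N$ is nonpositive and is attained inside $\mathcal N$. There $\kappa+1\le-\mu/\sigma-L|z-z_0|^2$. If $\mu>0$ at this point, then $B^+\le|\nabla\mu||\nabla\vp|(1+\kappa)\le-c\mu/\sigma$, so $G^+[\vp]\ge\mu(c/\sigma-C)>0$. If $\mu=0$, then (F2) forces $z=z_0$. There $\nabla\vp=\nabla\mu+\sigma\nabla\kappa$ is not parallel to $\nabla\mu$, so $B^+<0$. Both cases contradict (P1).
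\end{proof}

\begin{lemma}\label{two}
Let $K^\pm$ be $\pm$flows and $t_0>0$. Let $\Phi(x,y,t)$ be smooth near $(x_0,y_0,t_0)$, and let it have a local minimum there on the set $\{x\in K^+(t),\ y\in K^-(t),\ t\le t_0\}$. Assume that $p=\nabla_x\Phi$ and $q=-\nabla_y\Phi$ are nonzero at this point, that $B^+(x_0,p)<0$ if $x_0\in\pO$, and that $B^+(y_0,q)>0$ if $y_0\in\pO$. Then $x_0,y_0\in\Om$ and
\begin{equation}\label{twop}
\Phi_t\le\sum_{i=1}^nD^2_{(x,y)}\Phi\,w_i\cdot w_i+\frac32\Big(\frac{B^+(x_0,p)}{\mu(x_0)}-\frac{B^+(y_0,q)}{\mu(y_0)}\Big),\qquad w_i=(\Pi_pe_i,\Pi_qe_i).
\end{equation}
\end{lemma}

\begin{proof}
Make the minimum strict by a quartic term. Minimize $\Psi=\Phi(x,y,t)+j(t-t')^2+j(t-t_0)_+^3$ locally over $z=(x,t)\in K^+$ and $z'=(y,t')\in K^-$. As $j\to\infty$ the minimum points converge to $(x_0,t_0)$ and $(y_0,t_0)$. By (P1) and the identity $B^-(y,-q)=-B^+(y,q)$, they lie over $\Om$ for large $j$.

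We apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $K^\pm$. For each $\delta>0$ it gives matrices $X,X'$ such that $(D_z\Psi,X)$ and $(D_{z'}\Psi,X')$ are limits of second order superjets of these functions, and
\[
\operatorname{diag}(X,X')\le D^2_{(z,z')}\Psi+\delta(D^2_{(z,z')}\Psi)^2 .
\]
Both limits satisfy the inequality in (F1). Divide these two inequalities by $\mu(x)$ and $\mu(y)$ and add them. Use $\Psi_t+\Psi_{t'}\ge\Phi_t$, evaluate the matrix inequality on the vectors $w_i$, and let $\delta\to0$. This gives \eqref{twop} at the approximating points. If $x_0$ or $y_0$ were on $\pO$, its right side would tend to $-\infty$. So both lie in $\Om$, and we can pass to the limit.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $M'$ be the relative closure in $\Om\times(0,\infty)$ of the union of the sets $K'$ that enter the definition of $M^+$. A strict local minimum point of $\vp$ on $M'$ is a limit of local minimum points on such sets, so $M'$ satisfies (F1). The set generated by $M'$ satisfies (F2) by Lemma \ref{root}(i), and the initial condition by Lemma \ref{speed}. It therefore equals $M^+$, and $M^+$ is a flow.

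Let $u_j=u_{\ve_j}$ with $\ve_j\to0$. By \eqref{gen}, $A^\pm$ generates a flow. Its initial slice lies in $\{\pm u_0\ge0\}\cup\Gamma^\pm$, by Lemma \ref{int}(iii) in $\Om$ and then by Lemma \ref{speed} on $\pO$. Hence $\overline{A^\pm}\subset M^\pm$. Since $A^+\cup A^-=\Om\times(0,\infty)$, we get $M^+\cup M^-=\bO\times[0,\infty)$. Statement (i) follows from Lemma \ref{int}(i) and \eqref{TF}. Statement (ii) follows from Lemma \ref{edge}(ii), because $\kappa>-1$ at boundary points outside $M^-$.

For (iii), suppose that $g(x_0)>0$, and that either $\mu(x_0)<0$, or $x_0\in\pO$ and $z_0\notin M^-$. We show that $u_\ve>0$ near $z_0$. By Lemma \ref{edge}(ii) and the positivity of $Y_\kappa$, this is true on $\mathcal N\cap\{\mu\ge0\}$ for a small closed ball $\mathcal N$ about $z_0$. Suppose that $u_\ve(z_1)\le0$ at a point of the ball of half the radius. For a large fixed $L$, the function $u_\ve+L|z-z_1|^2$ has a nonpositive minimum inside $\mathcal N$. At that point $u_\ve\le0$ and $\mu<0$, so
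\[
C\ve^2\ge\ve^2(\partial_t-\Delta)u_\ve=\mu u_\ve-u_\ve^3+\ve g\ge\ve g .
\]
This is false for small $\ve$. With (i) and the symmetric statement, we have proved the ``only if'' part. We have also shown that $u_\ve$ has the sign of $g$ near each exterior point where $g\neq0$. The ``if'' part then follows from (i) by continuity.
\end{proof}

The main step toward Theorem \ref{t2} is an avoidance principle. The drift in \eqref{law} is unbounded. It has a favorable sign, however, if distances are measured by balls whose centers are shifted according to $\kappa$.

\begin{lemma}\label{avoid}
Let $K^\pm$ be $\pm$flows with $K^\pm(t)\cap\Gamma^\mp=\emptyset$ for all $t\ge t_1$. If $K^+(t)$ and $K^-(t)$ are disjoint at $t=t_1$, they are disjoint for all $t\geq t_1$.
\end{lemma}

\begin{proof}
Suppose that they meet at time $T$. The points of $\pO$ that belong to $K^+(t)\cap K^-(t)$ for some $t\in[t_1,T]$ form a compact, possibly empty, set on which $|\kappa|<1$. Choose a neighborhood $U$ of this set, a number $\theta<1$, and a smooth vector field $b$ with $|b|\le\theta$, such that $|\nabla\mu|\ge c$ and $b=\kappa\nabla\mu/|\nabla\mu|$ in $U$. By compactness there is $r_0>0$ such that $x,y\in U$ whenever $t\in[t_1,T]$, $x\in K^+(t)$, $y\in K^-(t)$, $|x-y|\le r_0$ and $\mu(x)\le r_0$. Set
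\[
\Phi=|x-y-r\,b(x)|-r,\qquad r=\delta e^{L(\mu(x)+\mu(y))-\Lambda t}.
\]
We choose $L$ large, then $\Lambda$ large, and then $\delta$ small. The function $\Phi$ is positive on $K^+(t_1)\times K^-(t_1)$ and negative where $x=y$. At the first touching time we therefore have a point with $x-y=r(e+b)$ and $|e|=1$. There, with $\rho=r(1+b\cdot e)\ge(1-\theta)r$,
\[
\Phi_t=\Lambda\rho,\qquad p=e-L\rho\nabla\mu(x)+O(r),\qquad q=e+L\rho\nabla\mu(y).
\]
The constants in $O(r)$ do not depend on $L$ or $\Lambda$. The Hessian of $\Phi$ on a vector $(v,v')$ is at most $2|v-v'|^2/r+C_Lr(|v|^2+|v'|^2)$, and $\|\Pi_p-\Pi_q\|\le C_Lr$. So the sum in \eqref{twop} is at most $C_Lr$.

If $\mu(x)>r_0$, then $\mu(y)>r_0/2$, Lemma \ref{two} applies, and the last term in \eqref{twop} is at most $C_Lr$.

If $\mu(x)\le r_0$, put $\beta=(\mu(x)-\mu(y))/r$. Since $b\cdot\nabla\mu=\sqrt2g$ in $U$,
\[
B^+(x,e)=\nabla\mu(x)\cdot(x-y)/r=\beta+O(r),\qquad B^+(y,e)=\beta+O(r).
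\]
In $U$, adding $\lambda\nabla\mu$ to the second argument, with $\lambda>0$, increases $B^+$ by at least $\lambda(1-\theta)|\nabla\mu|^2$. For large $L$ we thus have
\[
B^+(x,p)<\beta<B^+(y,q).
\]
Now $\beta\le0$ if $x\in\pO$, and $\beta\ge0$ if $y\in\pO$. So Lemma \ref{two} applies again, and the last term in \eqref{twop} is at most $\frac32\beta(1/\mu(x)-1/\mu(y))\le0$.

In both cases $(1-\theta)\Lambda\le C_L$, which is false for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Statement (i) is (P1). Statement (ii) is Lemma \ref{root}(i) for $M^-$ together with Lemma \ref{root}(ii) for $M^+$.

(iii) We have $G^+[\phi]=0$ on $\{\phi=0\}$. By transversality, $|G^+[\phi]|\le C|\phi|$ near this set in $\bO\times[0,T]$. Let $\vp=\phi+h$, with $h=\delta e^{\Lambda t-L\mu}$. For small $\delta$, on $\{\vp=0\}$,
\[
G^+[\vp]\ge h\Big(-C+\mu(\Lambda-C_L)+\tfrac32L|\nabla\mu|\big(|\nabla\mu|-\sqrt2|g|\big)\Big).
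\]
We have $|\kappa|<1$ where $\{\phi=0\}$ meets $\pO$. So the right side is positive if $L$, and then $\Lambda$, are large. Since $\vp>0$ on $M^+(0)$, and (P1) excludes a first touching time, $M^+\subset\{\vp>0\}$ for $t\le T$. Letting $\delta\to0$ gives $M^+\subset\{\phi\ge0\}$, and likewise $M^-\subset\{\phi\le0\}$. Equality holds because the closed sets $M^\pm$ cover $\bO\times[0,T]$.

(iv) It suffices to show that $M^+_c\cap M^-_{c'}$ has no point with $t>0$ when $c<c'$, for then the fronts are pairwise disjoint in $\{t>0\}$. For the family $(u_0+c,g)$ this is Lemma \ref{avoid} with $t_1=0$. Its hypotheses hold at $t=0$ by the assumption on $c$ and $c'$, and for $t>0$ by (F2) and Lemma \ref{root}(iii).

Consider now the family $(u_0+c,g+c)$, and write $\kappa_c$ and $\Gamma_c^\pm$ for the corresponding objects. Suppose that points of $M^+_c\cap M^-_{c'}\cap\{t>0\}$ converge to $(x_0,0)$. Either $u_0(x_0)+c<0$ or $u_0(x_0)+c'>0$, and by symmetry we assume the former. Then $x_0\in\Gamma^+_c$, so $1\le\kappa_c(x_0)<\kappa_{c'}(x_0)$. The bound in Lemma \ref{root}(ii) for $M_c^+$ now contradicts the bound in Lemma \ref{root}(i) for $M^-_{c'}$. Hence the two flows are disjoint at all small times $t_1>0$.

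Let $c<c''<c'$. The sets that generate $M_c^+$ and $M^-_{c'}$ also generate flows for the forcing $g+c''$, and these flows contain the original ones. By (F2) for $c$ and $c'$, they miss $\Gamma^-_{c''}$ and $\Gamma^+_{c''}$ respectively for $t>0$. In particular they are still disjoint at $t_1$, and Lemma \ref{avoid} applies.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{t3}. Put $k=a/\sqrt2\ne1$, $b=-ke_1$ and $\omega=\lambda_0(1-k)^2/(1+k)$. Then $\sqrt2g=b\cdot\nabla\mu$ everywhere. The ball $B_r(rb)$ contains the origin if $k<1$ and does not if $k>1$. This is why the following estimate gives both parts of the theorem.

\begin{lemma}\label{balls}
Let $K^\pm$ be $\pm$flows, let $r_0>0$, and let $r(t)$ be either $r_0e^{\omega t}$ or $r_0e^{-\omega t}$. If the difference set $K^+(t)-K^-(t)$ misses $\overline{B_{r(t)}(r(t)b)}$ at $t=0$, it does so for all $t\ge0$.
\end{lemma}

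\begin{proof}
Otherwise $\Phi=|x-y-rb|-r$ has a first touching point. There $x-y=r(e+b)\ne0$ with $|e|=1$, and $p=q=e$. Moreover,
\[
B^+(x,p)=\nabla\mu(x)\cdot(x-y)/r,\qquad B^+(y,q)=\nabla\mu(y)\cdot(x-y)/r .
\]
Strict convexity of $\Om$ gives the signs required in Lemma \ref{two}. The sum in \eqref{twop} vanishes, so
\[
-\omega(1+k)r\le\Phi_t\le\frac3{2r}\big(\nabla\log\mu(x)-\nabla\log\mu(y)\big)\cdot(x-y)\le-\frac32\lambda_0(1-k)^2r .
\]
This contradicts the definition of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (i)]
Here $|\kappa|\le k<1$, so $\Gamma^\pm=\emptyset$.

\emph{Step 1: the walls disappear.} Let $M_c^\pm$ correspond to $u_0+c$, and let $c<c'$. The compact sets $M^+_c(0)$ and $M^-_{c'}(0)$ are disjoint, so Lemma \ref{balls} applies with $r=r_0e^{\omega t}$ and $r_0$ small. The ball $B_r(rb)$ contains $B_{(1-k)r}(0)$, and eventually contains $\bO-\bO$. Hence one of the two flows has an empty slice. By (P2) and closedness, it remains empty afterwards.

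Let $c_*$ be the infimum of those $c$ for which $M^-_c$ becomes empty. It is finite because $u_0$ is bounded. If $c>c_*$, then $M_c^-$ becomes empty, since these sets decrease with $c$. If $c<c_*$, we take $c'\in(c,c_*)$ and see that $M_c^+$ becomes empty. By symmetry we may assume from now on that $M^-(t)=\emptyset$ for $t\ge T>0$.

\emph{Step 2: no wall returns.} We claim that
\begin{equation}\label{unif}
u_\ve\to\sqrt{\mu^+}\quad\text{uniformly in }\R^n\times[T+1,\infty).
\end{equation}
For small $\delta>0$ we have $G^-[-\mu]=\frac32|\nabla\mu|^2(1+\kappa)+O(\delta)>0$ on $\{\mu=\delta\}$. By \eqref{TF} and \eqref{pure}, it suffices to show that $u_\ve>\frac34\sqrt\mu$ on $\{\mu\ge\delta\}\times[T,\infty)$ for small $\ve$.

Suppose that this first fails at $(x_j,t_j)$, with $\ve_j\to0$ and $x_j\to x_0$. By Theorem \ref{t1}(i), $t_j\to\infty$. Translate time so that $t_j$ becomes $1$. The flow $K$ generated by $A^-$ contains $(x_0,1)$, and $K(t)\subset\{\mu\le\delta\}$ for $t<1$. By (P2) the inclusion also holds at $t=1$. Thus $\mu(x_0)=\delta$, and $\vp=-\mu$ contradicts (P1).

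A large constant is a supersolution, and by Lemma \ref{bounds}(i) it lies above all stationary solutions. The solution with this datum decreases to $v^+_\ve$, and \eqref{unif} applies to it. So $v_\ve^+\to\sqrt{\mu^+}$ uniformly.

\emph{Step 3: convergence for fixed $\ve$.} Let $u_\ve$ be any family of solutions satisfying \eqref{unif}. The difference $w=u_\ve-v_\ve^+$ solves
\[
\ve^2(w_t-\Delta w)+c_\ve w=0,\qquad c_\ve=u_\ve^2+u_\ve v_\ve^++(v_\ve^+)^2-\mu .
\]
We apply Lemma \ref{edge}(ii) to arbitrary time translates and use the compactness of $\pO$. This gives $L$ such that, for small $\ve$, both solutions exceed $\frac34\sqrt\mu$ on $\{\mu\ge L\ve^{2/3},\ t\ge T+2\}$. Hence $c_\ve\ge|\mu|/2$ wherever $|\mu|\ge L\ve^{2/3}$ and $t\geq T+2$.

Suppose that $\theta_j=\limsup_{t\to\infty}\|w(\cdot,t)\|_\infty>0$ along a sequence $\ve_j\to0$. Choose $(x_j,t_j)$ with $t_j\ge T+3$, $|w(x_j,t_j)|\ge\theta_j/2$, and $|w|\le2\theta_j$ for $t\ge t_j-1$. Lemma \ref{bounds}(ii) with $r=\ve_j^{2/3}$ shows that $\dist(x_j,\pO)=O(\ve_j^{2/3})$. We rescale on the Painlev\'e scale about the nearest boundary points. Along a subsequence, both solutions converge to the same $Y_\kappa$, by Lemma \ref{edge}(ii). Then $w/\theta_j$ converges to a nonzero bounded solution of the linearized equation, which contradicts Lemma \ref{liou}(ii). Thus $u_\ve(\cdot,t)\to v^+_\ve$ uniformly as $t\to\infty$, for all small $\ve$.

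Finally, consider \eqref{lclv}. By \cite[Theorems 1.1(i) and 1.2]{CKS}, for $a<\sqrt2$ the global minimizers converge to $\sqrt\mu$ locally uniformly in $\Om$, up to the symmetry $v\mapsto-v(-x_1,x_2)$. By \eqref{TF} they satisfy \eqref{unif}, so Step 3 identifies them with $v_\ve^+$. The symmetry preserves the energy and exchanges $v_\ve^+$ and $v_\ve^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (ii)]
Let $K^\pm$ be the sets $M^\pm$ for $u_0=0$. They contain all $\pm$flows. The time translate of a flow is again a flow, so $K^\pm(t)$ is nonincreasing for $t>0$. These slices contain $\Gamma^\pm$, which is nonempty because $k>1$.

Put $R=\operatorname{diam}\Om/(k-1)$ and $\rho(t)=Re^{-\omega t}$. For $r_0>R$, the ball $\overline{B_{r_0}(r_0b)}$ misses $\bO-\bO$. By Lemma \ref{balls}, $K^+(t)-K^-(t)$ misses $B_r(rb)$ for every $r>\rho(t)$. The union of these balls contains $\rho(t)b+\mathcal C$, where
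\[
\mathcal C=\bigcup_{r>0}B_r(rb)=\{\xi:\ \xi_1<-\Lambda|\xi'|\},\qquad \Lambda=\sqrt{k^2-1}.
\]
Using the monotonicity in time, we obtain for $x\in K^+(t)$, $y\in K^-(t')$ and $t,t'>0$
\begin{equation}\label{cone}
y_1-k\rho(t')\le x_1+k\rho(t)+\Lambda|x'-y'| .
\end{equation}
Let $F(y')$ be the infimum of the right side over $t>0$ and $x\in K^+(t)$. Then $F$ is $\Lambda$-Lipschitz, and
\begin{equation}\label{strip}
K^\pm(t)\subset\{\pm(x_1-F(x'))\ge-k\rho(t)\}\quad\text{for all }t>0 .
\end{equation}
If $\mu$ is even in $x_1$, then $K^-$ is the mirror image of $K^+$. Taking $y=(-x_1,x')$ and $t'=t$ in \eqref{cone} gives \eqref{strip} with $F=0$.

Take $C=2kR$, and suppose that the assertion fails for the sign $+$. Then there are solutions $u_j$, with $\ve_j\to0$ and arbitrary data, and points $(x_j,t_j)$ with $t_j\ge T$, such that
\[
(x_j)_1-F(x_j')\ge2k\rho(T),\qquad \big|u_j(x_j,t_j)-\sqrt{\mu^+(x_j)}\big|\ge\delta>0 .
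\]
By \eqref{TF} we may assume that $x_j\to x_0\in\Om$. Translate time so that $t_j$ becomes $T$. By Lemma \ref{int}(i), $(x_0,T)\in A^-$, and by \eqref{gen}, $A^-\subset K^-$. This contradicts \eqref{strip}.
\end{proof}

\end{document}
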